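\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of unanimity for majority dynamics on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

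\begin{document}

\begin{abstract}
In majority dynamics, each vertex of a graph holds one of two opinions and repeatedly switches to the opinion that is more common among its neighbors. Goel and Sah recently proved that on $\mb G(N,p)$ with $pN\ge N^\eps$, an initial lead of order $\sqrt N$ becomes unanimity within $O(1/\eps)$ days with high probability. This established a conjecture of Benjamini, Chan, O'Donnell, Tamuz, and Tan for all polynomial average degrees.

We give a short proof of their theorem, with the same number of days and uniformly up to $p=1$. The proof compares the process with one started from a balanced coloring. An edge switching counts the vertices that are close to a tie in the balanced process. Given this count, the Efron--Stein inequality shows that the balanced process stays nearly balanced, and expansion shows that the two processes move apart quickly. No graph enumeration and no description of the limiting dynamics is needed.
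\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Majority dynamics is a basic model for the spread of opinions through a network; the survey \cite{MT17} describes its background. Let $G$ be a simple graph on a finite set $V$, and let $x_0\in\{\pm1\}^V$ be a coloring. The coloring after $s+1$ updates is
\[
x_{s+1}(v)=
\begin{cases}
\sgn\sum_{u\sim v}x_s(u)&\text{if this sum is nonzero},\\
x_s(v)&\text{otherwise}.
\end{cases}
\]
We call $m_s:=\sum_{v\in V}x_s(v)$ the \emph{lead} at time $s$. We take $G$ to be the binomial random graph $\mb G(V,p)$ with $|V|=N$. Benjamini, Chan, O'Donnell, Tamuz, and Tan predicted that a growing average degree is enough for near-consensus.

\begin{conjecture*}[{\cite[Conjecture~1.5]{BCOTT16}}]
Let $pN\to\infty$, let $G\sim\mb G(V,p)$, and let $x_0$ be uniformly random and independent of $G$. For each fixed $\eps>0$, with probability $1-o(1)$ we have $|m_s|\ge(1-\eps)N$ for all large $s$.
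\end{conjecture*}

For $p\ge CN^{-1/2}$ they obtained unanimity with probability at least $0.4$, and Fountoulakis, Kang, and Makai \cite{FKM20} showed that this probability tends to $1$ as $C$ grows. Chakraborti, Kim, Lee, and Tran \cite{CKLT23} lowered the density to $N^{-3/5}$, and Jaffe \cite{Jaf25} and Kim and Tran \cite{KT25} lowered it to $N^{-2/3}$, up to logarithmic factors. A related series of papers asks how small a prescribed lead can decide the outcome \cite{TV23,BD22,SS21,TV25}.

Goel and Sah \cite{GS26} then treated every density with $pN\ge N^\eps$. They determine asymptotically the number of vertices with each opinion history, precisely enough to detect the effect of the initial lead. This requires enumeration formulas for graphs with given degrees, a multidimensional local limit theorem, and a recursion for conditioned Gaussian vectors together with its linearization. Theirs is the only earlier proof that we know. Here we show that the unanimity theorem follows from order-of-magnitude estimates alone.

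\subsection{Main result}

\begin{theorem}\label{thm:main}
Fix $\theta\in(1/2,1)$ and $T>1$, and put
\[
K:=\left\lfloor\frac1{1-\theta}\right\rfloor+1.
\]
Let $|V|=N$ and $T^{-1}N^{-\theta}\le p\le1$. Let $x_0$ be a deterministic coloring in which at least $\lfloor N/2\rfloor+\lfloor\sqrt N/T\rfloor$ vertices have opinion $+1$, and sample $G\sim\mb G(V,p)$. Then $x_{2K}\equiv1$ with probability $1-o(1)$, uniformly in $p$ and $x_0$.
\end{theorem}

In \cite{GS26} the initial coloring is day $1$, so $x_{2K}$ is the coloring on day $2\lfloor1/(1-\theta)\rfloor+3$. Thus Theorem~\ref{thm:main} contains both their main theorem \cite[Theorem~1.1]{GS26} and its uniform-density version \cite[Theorem~1.2]{GS26}. As in their paper, random initial opinions follow at once.

\begin{corollary}[Random initial opinions]\label{cor:random}
Let $\theta,T,K,p$ be as in Theorem~\ref{thm:main}, and let $x_0$ be uniformly random and independent of $G$. With probability $1-o(1)$, we have $x_s\equiv\sgn m_0$ for all $s\ge2K$.
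\end{corollary}

We do not recover the finer asymptotics of \cite{GS26} for the history classes, and we do not address the range $pN=N^{o(1)}$.

\subsection{Overview of key ideas}\label{sub:overview}

Write $d=pN$. We run the dynamics twice on the same graph: once from a balanced coloring, and once after changing about $\sqrt N$ opinions from $-1$ to $+1$. This comparison was used for the first few days by Chakraborti, Kim, Lee, and Tran \cite{CKLT23}. By monotonicity, every disagreement between the two processes favors $+1$, so no cancellation can occur. Up to logarithmic factors, after $s$ updates the balanced lead is at most $\sqrt Nd^{s/2-1/4}$, while there are at least $\sqrt Nd^{s/2}$ disagreements. The spare factor $d^{1/4}$ is what allows crude estimates.

\subsubsection{Counting near-ties}
Both bounds come from one fact about the balanced process: for $|j|\le\sqrt d$, the number of vertices whose neighborhood sum is within $O(1)$ of $j$ has order $N/\sqrt d$. To prove it at time $s$, we pair vertices with the same past and let each pair reshuffle its neighbors inside a set of vertices with a common past. This changes nothing that has happened so far, and it makes the current neighborhood sums exactly hypergeometric, independently for different pairs.

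That the graph remains uniform given its degrees into the history classes is the starting point of \cite{GS26}. We use only a small part of this symmetry. The reshuffling move is the \emph{Curveball trade} \cite{SNBFS14}, performed on many pairs at once as in \cite{CBS16}. Cook \cite{Coo17} used such shuffles to obtain anticoncentration in random regular digraphs.

\subsubsection{The balanced lead is small}
A vertex can change its decision only if the perturbation of its neighborhood sum exceeds its margin. The effect of altering one edge is therefore bounded by products of adjacency matrices weighted by inverse margins. Since near-ties are rare, each weighted matrix has norm $O(\sqrt d\log N)$. The Efron--Stein inequality for higher moments turns this into concentration of the lead around its mean, which is essentially zero by symmetry.

\subsubsection{Disagreements spread}
A vertex that chooses $-1$ by the smallest possible margin is flipped by a single disagreeing neighbor. There are order $N/\sqrt d$ such vertices at each time, so a typical vertex is adjacent to order $\sqrt d$ of them. By expansion, the number of disagreements grows by a factor of about $\sqrt d$ at each update.

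\subsubsection{Contraction phase}
Once the lead exceeds a large multiple of $N/\sqrt d$, the minority shrinks for deterministic reasons. This step is a spectral form of the argument in \cite{CKLT23}, which is also how \cite{GS26} concludes.

\subsection{Organization}

Section~\ref{sec:setup} sets up the dynamics and the pseudorandom properties of $G$. Section~\ref{sec:local} counts near-ties. Section~\ref{sec:balanced} controls the balanced process, and Section~\ref{sec:lead} produces a large lead. Section~\ref{sec:main-proof} proves the main results. Appendix~\ref{app:tools} states the general inequalities that we quote and contains two routine verifications.

\subsection{Notation and conventions}

Throughout, $\theta,T,K$ are as in Theorem~\ref{thm:main}, $N$ is sufficiently large, $p\ge T^{-1}N^{-\theta}$, and
\[
d:=pN,\qquad L:=\log^2N,\qquad \Delta:=\lfloor\sqrt N/T\rfloor.
\]
Any fixed power of $L$ is smaller than any fixed positive power of $d$. We write $a\lesssim b$ for $a=O(b)$. Implied constants may depend on parameters declared to be fixed, but never on $N$, $p$, or $x_0$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O_q(N^{-q})$ for every fixed $q$, with the same uniformity.

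We write $\deg_Uv$ for the number of neighbors of $v$ in $U$, and $e(U,W):=\sum_{u\in U}\deg_Wu$. The all-ones vector and matrix are $\one$ and $J$, and $\one_U$ is the indicator vector of $U$. Inequalities and absolute values of vectors are entrywise. The Euclidean and operator norms are both written $\|\cdot\|$, while $\|X\|_q:=(\mb E|X|^q)^{1/q}$ for a random variable $X$.

\section{Setup}\label{sec:setup}

\subsection{Fields and monotonicity}

Let $A$ be the adjacency matrix of $G$. Put $B:=A+\frac12I$, and call $h_s:=Bx_s$ the \emph{field} at time $s$. Its entries lie in $\mb Z+\frac12$ and have absolute value at most $N$. The diagonal term implements the tie rule, so
\[
x_{s+1}=\sgn h_s.
\]
Since $B$ has nonnegative entries, the dynamics is \emph{monotone}: if $x_0'\ge x_0$, then $x_s'\ge x_s$ for all $s$. It also commutes with $x\mapsto-x$. By relabeling vertices, the law of $m_s$ depends on $x_0$ only through its number of $+1$ entries.

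\subsection{Pseudorandomness}

\begin{lemma}[Pseudorandomness]\label{lem:pseudo}
There is an absolute constant $C_0$ such that w.o.p.\ $G\sim\mb G(V,p)$ has the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P:norm} $\|B-pJ\|\le C_0\sqrt d$.
\item\label{P:deg} All degrees lie in $[d/3,2d]$, and any two vertices have at most $2pd+L$ common neighbors.
\item\label{P:disc} $\bigl|e(U,W)-p|U||W|\bigr|\le\frac12p|U||W|+L(|U|+|W|)$ for all $U,W\subseteq V$.
\end{enumerate}
\end{lemma}

The standard proof is in Appendix~\ref{app:tools}. Let $\mc P$ be the set of graphs with these three properties. We use \ref{P:disc} only through the next lemma.

\begin{lemma}[Expansion]\label{lem:expansion}
Let $G\in\mc P$ and $U,W\subseteq V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{exp:most} If $p|U|\ge8L$, then all but at most $8L/p$ vertices have at least $p|U|/4$ neighbors in $U$.
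\item\label{exp:grow} If every vertex of $U$ has at least $a\ge2L$ neighbors in $W$, then $|W|\ge\frac a5\min\{1/p,\,|U|/L\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{exp:most}, let $E$ be the set of exceptional vertices. Then $e(E,U)\le p|U||E|/4$, so \ref{P:disc} gives $p|U||E|/4\le L|U|+L|E|\le L|U|+p|U||E|/8$. Hence $|E|\le8L/p$.

For \ref{exp:grow}, property \ref{P:disc} gives $a|U|\le\frac32p|U||W|+L|U|+L|W|$. Since $L\le a/2$, it follows that $a|U|\le5|W|\max\{p|U|,L\}$.
\end{proof}

The exceptional set in \ref{exp:most} will always be negligible, because
\begin{equation}\label{eq:negligible}
L/p=NL/d=o(N/\sqrt d).
\end{equation}

\section{The local field estimate}\label{sec:local}

In Sections~\ref{sec:local}--\ref{sec:lead} we assume $p\le N^{-1/3}$. Denser graphs need only one update and are treated in Section~\ref{sub:dense}. Define
\[
U_s:=\{v:x_r(v)=1\text{ for all }0\le r<s\},\qquad U_s^\pm:=\{v\in U_s:x_s(v)=\pm1\}.
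\]
Thus $U_0=V$ and $U_{s+1}=U_s^+$.

\begin{definition}[Regular fields]\label{def:regular}
The field $h_s$ is \emph{$C$-regular} if the following hold.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:upper} For every integer $j$, at most $CN/\sqrt d$ vertices $v\in V$ have $j<h_s(v)<j+2$.
\item\label{F:lower} For every integer $j$ with $|j|\le\sqrt d$, at least $C^{-1}N/\sqrt d$ vertices $v\in U_s^+$ have $j<h_s(v)<j+2$.
\end{enumerate}
\end{definition}

\begin{proposition}[Local field estimate]\label{prop:local}
Fix an integer $s\ge0$ and $\gamma\in(0,1)$. There is $C=C(s,\gamma)$ such that for every deterministic $x_0$, w.o.p.\ the following implication holds: if
\begin{equation}\label{eq:local-hyp}
|m_s|\le N/\sqrt d\qquad\text{and}\qquad|U_s^+|,\,|U_s^-|\ge\gamma N,
\end{equation}
then $h_s$ is $C$-regular.
\end{proposition}

\begin{proof}
We consider only graphs satisfying \eqref{eq:local-hyp}, a condition determined by $\mathbf x:=(x_0,\ldots,x_s)$. A \emph{block} is a set of even size at most $\gamma N/2$ on which each of $x_0,\ldots,x_{s-1}$ is constant. By a rule depending only on $\mathbf x$, choose a list of $O(1)$ blocks covering all but at most $2^s$ vertices, and split each block into pairs. We arrange that the first block is a subset of $U_s^+$ of size $2\lfloor\gamma N/4\rfloor$, and we pad the list with empty blocks so that its length is fixed.

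It suffices to prove the upper bound \ref{F:upper} within each block and the lower bound \ref{F:lower} within the first. Fix a position in the list. Let $S$ be the block in that position, with pairs $\{v_i,w_i\}$, and put $Y:=U_s\setminus S$ and $Y^\pm:=U_s^\pm\setminus S$. Then $|Y^\pm|\ge\gamma N/2$.

\emph{Step 1: trades.} Let $Z_i$ be the set of vertices of $Y$ adjacent to exactly one of $v_i,w_i$, and let $n_i:=\deg_{Z_i}v_i$. A \emph{trade} does the following for every $i$: it deletes the edges between $\{v_i,w_i\}$ and $Z_i$, joins $v_i$ to some $n_i$ vertices of $Z_i$, and joins $w_i$ to the rest of $Z_i$. Since $S\cap Y=\emptyset$, different indices involve different edges.

For $r<s$, a trade does not change the vector $Bx_r$. Indeed, each vertex of $S$ keeps its number of neighbors in $Y$, where $x_r\equiv1$. A vertex of $Y$ can only exchange a neighbor $v_i$ for $w_i$ or the reverse, and $x_r(v_i)=x_r(w_i)$. By induction on $r$, the new graph therefore has the same trajectory $\mathbf x$. It then also has the same $S$, pairs, $Y^\pm$, $Z_i$, and $n_i$.

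Consequently, trades partition the graphs satisfying \eqref{eq:local-hyp} into \emph{orbits}. All graphs in an orbit $\mc O$ have the same number of edges, and so are equally likely. Conditionally on $G\in\mc O$, the neighborhood of $v_i$ in $Z_i$ is thus a uniformly random $n_i$-subset, independently for different $i$. In particular, the variables $X_i:=\deg_{Z_i\cap Y^+}v_i$ are independent and hypergeometric, and
\begin{equation}\label{eq:hyper-field}
h_s(v_i)=\mu_i+2\bigl(X_i-\mb E[X_i\mid\mc O]\bigr),\qquad\text{where }\mu_i:=\mb E[h_s(v_i)\mid\mc O].
\end{equation}

\emph{Step 2: the parameters of a typical orbit.} Call $\mc O$ \emph{typical} if $\mb P[G\notin\mc P\mid\mc O]\le N^{-3}$. The other orbits have total probability at most $N^3\,\mb P[G\notin\mc P]$, so by Lemma~\ref{lem:pseudo} we may condition on a typical orbit.

Call $i$ \emph{good} if the four numbers $|Z_i\cap Y^+|$, $|Z_i\cap Y^-|$, $n_i$, and $|Z_i|-n_i$ all lie in $[\gamma d/10,4d]$. These numbers are constant on $\mc O$, so we may compute them in a graph of $\mc O\cap\mc P$. In that graph, Lemma~\ref{lem:expansion}\ref{exp:most} shows that all but $16L/p$ vertices have at least $\gamma d/8$ neighbors in each of $Y^+$ and $Y^-$. By \ref{P:deg}, degrees are at most $2d$ and $v_i,w_i$ have $o(d)$ common neighbors. Hence all but $16L/p$ indices are good.

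On $\mc P$, the identity $h_s=(B-pJ)x_s+pm_s\one$ and \eqref{eq:local-hyp} give $\|h_s\|\le(C_0+1)\sqrt{dN}$. Since $\|h_s\|^2\le N^3$ always, Jensen's inequality gives
\[
\sum_i\mu_i^2\le\mb E\bigl[\|h_s\|^2\mid\mc O\bigr]\le(C_0+1)^2dN+1.
\]
The first block has at least $\gamma N/5$ pairs. For that block, then, at least $\gamma N/10$ good indices satisfy $|\mu_i|\le M\sqrt d$, for a suitable constant $M=M(\gamma)$.

\emph{Step 3: counting.} Fix an integer $j$. In \eqref{eq:hyper-field}, exactly one integer value of $X_i$ puts $h_s(v_i)$ in $(j,j+2)$. If $i$ is good, this value has probability $O(d^{-1/2})$ by Lemma~\ref{lem:hyper}. If also $|\mu_i|\le M\sqrt d$ and $|j|\le\sqrt d$, the value is within $(M+2)\sqrt d$ of the mean of $X_i$, and the same lemma shows that it has probability $\Omega(d^{-1/2})$.

The number of $i$ with $j<h_s(v_i)<j+2$ is therefore a sum of independent indicators whose mean is $O(N/\sqrt d)$; here \eqref{eq:negligible} accounts for the indices that are not good. For the first block and $|j|\le\sqrt d$, the mean is also $\Omega(N/\sqrt d)$. As $N/\sqrt d\ge\sqrt N$, Fact~\ref{fact:bernstein} shows that the count satisfies bounds of the same orders with probability $1-e^{-\Omega(\sqrt N)}$. The upper bound for the vertices $w_i$ is symmetric. A union bound over $|j|\le N+2$ and over the blocks completes the proof.
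\end{proof}

\section{The balanced trajectory}\label{sec:balanced}

From here to the end of Section~\ref{sec:lead}, $x_0$ is a fixed coloring with exactly $\lfloor N/2\rfloor$ entries equal to $+1$.

\subsection{Sensitivity of the lead}

The next lemma is deterministic. It assumes nothing about the perturbed process.

\begin{lemma}[Sensitivity]\label{lem:sensitivity}
Fix $s\ge1$ and $C$. Suppose that $G\in\mc P$ and that $h_0,\ldots,h_{s-1}$ are $C$-regular. There is a vector $y\ge0$ with
\[
\|y\|\lesssim\sqrt N\,d^{s/2-3/4}\log^sN
\]
and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{sens:edge} Adding or deleting an edge $uv$ changes $m_s$ by at most $y(u)+y(v)$.
\item\label{sens:vertex} Flipping the initial opinion of one vertex $w$ changes $m_s$ by $O(\sqrt d\,\|y\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use primes for the perturbed process, and let $\delta_r$ be the indicator vector of $\{x_r'\ne x_r\}$. Put $b:=\one_{\{u,v\}}$ in case \ref{sens:edge} and $b:=2B\one_{\{w\}}$ in case \ref{sens:vertex}. Since $h_r'-h_r=B(x_r'-x_r)+(B'-B)x_r'$, in both cases
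\[
|h_0'-h_0|\le b,\qquad|h_r'-h_r|\le2B\delta_r+b\quad(r\ge1).
\]
Let $\Lambda_r$ be the diagonal matrix with entries $1/|h_r(z)|$, $z\in V$. If $x_{r+1}'(z)\ne x_{r+1}(z)$, then $|h_r'(z)-h_r(z)|\ge|h_r(z)|$. Hence
\[
\delta_1\le\Lambda_0b,\qquad\delta_{r+1}\le\Lambda_r(2B\delta_r+b)\quad(r\ge1).
\]
All these matrices are symmetric and entrywise nonnegative. Iterating and transposing, we get
\[
|m_s'-m_s|\le2\langle\one,\delta_s\rangle\le\langle y,b\rangle,\qquad
y:=\sum_{r=0}^{s-1}2^{s-r}\Lambda_rB\Lambda_{r+1}\cdots B\Lambda_{s-1}\one,
\]
where the term $r=s-1$ is $2\Lambda_{s-1}\one$. This proves \ref{sens:edge}. It also proves \ref{sens:vertex}, where $\|b\|\lesssim\sqrt d$ by \ref{P:deg}.

It remains to bound $\|y\|$. For $r<s$ we have $\|\Lambda_r\|\le2$, and summing \ref{F:upper} over $j$ gives $\tr\Lambda_r\lesssim N\log N/\sqrt d$. Writing $B=(B-pJ)+pJ$, we deduce for $r<s-1$ that
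\[
\bigl\|\Lambda_r^{1/2}B\Lambda_{r+1}^{1/2}\bigr\|\le2C_0\sqrt d+p\sqrt{\tr\Lambda_r\,\tr\Lambda_{r+1}}\lesssim\sqrt d\log N.
\]
Up to a constant, each term of $y$ is obtained from $\Lambda_{s-1}^{1/2}\one$ by applying at most $s-1$ such matrices and then $\Lambda_r^{1/2}$. Since $\|\Lambda_{s-1}^{1/2}\one\|^2=\tr\Lambda_{s-1}$, we conclude that
\[
\|y\|\lesssim(\sqrt d\log N)^{s-1}\bigl(N\log N/\sqrt d\bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}[The balanced lead is small]\label{prop:small}
Fix $s\ge1$ and $C$. If w.o.p.\ $h_0,\ldots,h_{s-1}$ are $C$-regular, then w.o.p.\ $|m_s|\le\sqrt N\,d^{s/2-1/5}$.
\end{proposition}

\begin{proof}
Put $\sigma:=\sqrt N\,d^{s/2-1/4}\log^sN$. Let $\mc E$ be the event that the hypotheses of Lemma~\ref{lem:sensitivity} hold; it holds w.o.p. We regard $m_s$ as a function of the independent variables $A_{uv}$, and let $\Gamma$ be as in Fact~\ref{fact:ES}. Given $G$, resampling $A_{uv}$ changes it with probability at most $A_{uv}+p$. Hence on $\mc E$,
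\[
\Gamma\le\sum_{\{u,v\}}(A_{uv}+p)\bigl(y(u)+y(v)\bigr)^2\le2\sum_u(\deg_Vu+d)\,y(u)^2\le6d\|y\|^2\lesssim\sigma^2.
\]
Off $\mc E$ we still have $\Gamma\le2N^4$. So for each fixed $q\ge2$ we have $\|\Gamma\|_{q/2}\lesssim\sigma^2$, and Fact~\ref{fact:ES} gives $\|m_s-\mb Em_s\|_q\lesssim\sigma$.

If $N$ is even, then $-x_0$ is a relabeling of $x_0$, so $\mb Em_s=0$. If $N$ is odd, flipping one fixed entry of $x_0$ from $-1$ to $+1$ gives a relabeling of $-x_0$. The resulting lead $m_s'$ has mean $-\mb Em_s$, so Lemma~\ref{lem:sensitivity}\ref{sens:vertex} gives $2|\mb Em_s|\le\mb E|m_s'-m_s|\lesssim\sigma$.

In either case $\|m_s\|_q\lesssim\sigma$. By Markov's inequality, the stated bound fails with probability $O_q\bigl((d^{-1/20}\log^sN)^q\bigr)$. This suffices, since $q$ is arbitrary and $d\ge T^{-1}N^{1-\theta}$.
\end{proof}

\subsection{The induction}

We measure leads in units of $N/\sqrt d$. Put
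\[
\lambda_s:=\frac{d^{(s+1)/2}}{\sqrt N},\qquad\text{so that}\qquad\sqrt N\,d^{s/2}=\lambda_s\frac N{\sqrt d}.
\]
As in the uniform-density argument of \cite{GS26}, we choose the time horizon according to the predicted size of the lead. Since $K(1-\theta)>1$, we can fix $\eta\in(0,1/10]$ with $(K-2\eta)(1-\theta)>1$. Then $\lambda_0\le1<d^\eta\le\lambda_{K-1}$. Let $t$ be the least integer with $\lambda_t\ge d^\eta$. It is deterministic and satisfies
\begin{equation}\label{eq:t}
1\le t\le K-1,\qquad\lambda_s<d^\eta\ \text{ for }s<t,\qquad d^\eta\le\lambda_t\le d^{3/5}.
\end{equation}

\begin{theorem}[The balanced trajectory]\label{thm:balanced}
There is $C=C(\theta)$ such that w.o.p.\ the fields $h_0,\ldots,h_{t-1}$ are $C$-regular and $|m_t|\le\lambda_td^{-1/5}N/\sqrt d$.
\end{theorem}

\begin{proof}
We show by induction on $s\le t$ that there are constants $\gamma_s,C_s'>0$, depending only on $s$, such that w.o.p.
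\[
|m_s|\le\lambda_sd^{-1/5}\frac N{\sqrt d},\qquad|U_s^\pm|\ge\gamma_sN,\qquad h_r\text{ is $C_s'$-regular for all }r<s.
\]
For $s=0$ this holds with $\gamma_0=1/3$, because $|m_0|\le1$.

Suppose it holds for some $s<t$. By \eqref{eq:t} we have $\lambda_sd^{-1/5}\le1$, so \eqref{eq:local-hyp} holds w.o.p. Proposition~\ref{prop:local} then provides $C_{s+1}'\ge C_s'$ such that w.o.p.\ $h_s$ is $C_{s+1}'$-regular. Summing \ref{F:lower} over the even $j\in[0,\sqrt d]$ shows that $\Omega(N)$ vertices of $U_{s+1}=U_s^+$ have $h_s>0$. Summing over the even $j\in[-\sqrt d,-2]$ shows that $\Omega(N)$ of them have $h_s<0$. Hence $|U_{s+1}^\pm|\ge\gamma_{s+1}N$ for a suitable $\gamma_{s+1}>0$. Finally, Proposition~\ref{prop:small} gives the bound on $m_{s+1}$.
\end{proof}

\section{The lead}\label{sec:lead}

We now compare the balanced process with the process started from a coloring $x_0'\ge x_0$ on the same graph. Let $D_s:=\{v:x_s'(v)\ne x_s(v)\}$. By monotonicity $x_s'=x_s+2\cdot\one_{D_s}$, so $m_s'=m_s+2|D_s|$ and $h_s'(v)\ge h_s(v)+2\deg_{D_s}v$. In particular,
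\begin{equation}\label{eq:spread}
-2\deg_{D_s}v<h_s(v)<0\quad\Longrightarrow\quad v\in D_{s+1}.
\end{equation}

\begin{lemma}[Disagreements spread]\label{lem:spread}
Fix $C$. Suppose that $G\in\mc P$ and that $h_0,\ldots,h_{t-1}$ are $C$-regular. There is a set $Q_0\subseteq V$ with $|V\setminus Q_0|\le8L/p$ such that every $x_0'\ge x_0$ with $|D_0\cap Q_0|\ge\Delta/2$ satisfies
\[
|D_t|\gtrsim\lambda_t^{3/4}N/\sqrt d.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: pruning the near-ties.} Let $P_0:=V$ and $P_s:=\{v:-2<h_{s-1}(v)<0\}$ for $1\le s\le t$. By \ref{F:lower}, each of these sets has size $\Omega(N/\sqrt d)$. Put $Q_t:=P_t$, and for $s=t-1,\ldots,0$ put
\[
Q_s:=\{v\in P_s:\deg_{Q_{s+1}}v\ge p|Q_{s+1}|/4\}.
\]
If $|Q_{s+1}|\gtrsim N/\sqrt d$, then $p|Q_{s+1}|\gtrsim\sqrt d$, so Lemma~\ref{lem:expansion}\ref{exp:most} gives $|P_s\setminus Q_s|\le8L/p$. By \eqref{eq:negligible}, it follows that $|Q_s|\gtrsim N/\sqrt d$. By downward induction these bounds hold for all $s<t$. Thus $|V\setminus Q_0|\le8L/p$, and every vertex of $Q_s$ has $\Omega(\sqrt d)$ neighbors in $Q_{s+1}$.

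\emph{Step 2: growth up to time $t-1$.} By \eqref{eq:spread}, every vertex of $Q_{s+1}$ with a neighbor in $D_s$ lies in $D_{s+1}$. So each vertex of $D_s\cap Q_s$ has $\Omega(\sqrt d)$ neighbors in $D_{s+1}\cap Q_{s+1}$, and Lemma~\ref{lem:expansion}\ref{exp:grow} gives
\[
|D_{s+1}\cap Q_{s+1}|\gtrsim\min\left\{\frac N{\sqrt d},\ \frac{\sqrt d}L\,|D_s\cap Q_s|\right\}.
\]
We start from $|D_0\cap Q_0|\gtrsim\sqrt N$ and apply this $t-1$ times. Since $p\sqrt N\,d^{(t-1)/2}=\lambda_t$, the result is
\begin{equation}\label{eq:growth}
p|D_{t-1}|\gtrsim\min\{\sqrt d,\ \lambda_t/L^{t-1}\}.
\end{equation}

\emph{Step 3: the last update.} Let $\ell:=\lceil\lambda_t^{3/4}\rceil$. By \eqref{eq:t} we have $2L\le\ell\le\sqrt d/2$, and $\ell$ is of smaller order than the right side of \eqref{eq:growth}. So $p|D_{t-1}|\ge4\ell$, and by Lemma~\ref{lem:expansion}\ref{exp:most} all but $8L/p$ vertices have at least $\ell$ neighbors in $D_{t-1}$. Summing \ref{F:lower} over $j=-2,-4,\ldots,-2\ell$ shows that $\Omega(\ell N/\sqrt d)$ vertices have $-2\ell<h_{t-1}(v)<0$. By \eqref{eq:spread}, all but $8L/p$ of these lie in $D_t$. The claim follows from \eqref{eq:negligible}.
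\end{proof}

\begin{corollary}[The lead at time $t$]\label{cor:lead}
Let $p\le N^{-1/3}$, and let $x_0'$ be a deterministic coloring with exactly $\lfloor N/2\rfloor+\Delta$ entries equal to $+1$. With probability $1-o(1)$ we have $m_t'\ge4C_0N/\sqrt d$.
\end{corollary}

\begin{proof}
The law of $m_t'$ is the same for all such colorings. We may therefore obtain $x_0'$ from $x_0$ by flipping a uniformly random $\Delta$-subset $D_0$ of $x_0^{-1}(-1)$, independently of $G$.

Condition on a graph $G\in\mc P$ satisfying the conclusion of Theorem~\ref{thm:balanced}, and take $Q_0$ from Lemma~\ref{lem:spread}. The expected size of $D_0\setminus Q_0$ is at most $\Delta\cdot(8L/p)/(N/2)=o(\Delta)$. Hence with probability $1-o(1)$ we have $|D_0\cap Q_0|\ge\Delta/2$, and then $|D_t|\gtrsim\lambda_t^{3/4}N/\sqrt d$. On the other hand, $\lambda_t\le d^{3/5}$ gives
\[
|m_t|\le\lambda_td^{-1/5}N/\sqrt d\le d^{-1/20}\lambda_t^{3/4}N/\sqrt d.
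\]
So $m_t'=m_t+2|D_t|\gtrsim\lambda_t^{3/4}N/\sqrt d$. This suffices because $\lambda_t\ge d^\eta\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

We now drop the restriction $p\le N^{-1/3}$, and $x_0$ is no longer assumed to be balanced.

\subsection{The contraction phase}

\begin{lemma}[Contraction]\label{lem:contraction}
If $G\in\mc P$ and $m_s\ge4C_0N/\sqrt d$, then $x_{s+K+1}\equiv1$.
\end{lemma}

\begin{proof}
Let $M_r:=x_r^{-1}(-1)$. Since $h_s=pm_s\one+(B-pJ)x_s$, the vector $(B-pJ)x_s$ is less than $-pm_s$ on $M_{s+1}$. By \ref{P:norm},
\[
|M_{s+1}|\le\frac{C_0^2dN}{(pm_s)^2}\le\frac N{16}.
\]
Suppose next that $|M_r|\le N/16$. We have
\[
h_r=B\one-2p|M_r|\one-2(B-pJ)\one_{M_r},
\]
and by \ref{P:deg} every entry of $B\one-2p|M_r|\one$ is at least $d/6$. So $(B-pJ)\one_{M_r}$ exceeds $d/12$ on $M_{r+1}$, and \ref{P:norm} gives $|M_{r+1}|\le144C_0^2|M_r|/d$. In particular $|M_{r+1}|\le N/16$, so we can iterate. Since $d\ge T^{-1}N^{1-\theta}$ and $K(1-\theta)>1$,
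\[
|M_{s+K+1}|\le N(144C_0^2/d)^K<1.\qedhere
\]
\end{proof}

\subsection{The dense range}\label{sub:dense}

As in \cite{BCOTT16,FKM20}, a dense graph produces a large lead in a single update. We include the second-moment computation so that the whole range of $p$ is covered.

\begin{lemma}[One update suffices]\label{lem:dense}
Let $N^{-1/3}\le p\le1$, and let $x_0$ be a deterministic coloring with exactly $\lfloor N/2\rfloor+\Delta$ entries equal to $+1$. With probability $1-o(1)$ we have $m_1\ge4C_0N/\sqrt d$.
\end{lemma}

\begin{proof}
The variable $h_0(v)$ has mean $pm_0+(\frac12-p)x_0(v)\ge p\Delta$ and variance $\rho^2:=(N-1)p(1-p)\le d$. If $\rho\ge N^{1/4}$, Fact~\ref{fact:BE} and $p\Delta/\sqrt d\gtrsim\sqrt p\ge N^{-1/6}$ give
\[
\mb P[h_0(v)>0]\ge\Phi\bigl(p\Delta/\sqrt d\bigr)-O(N^{-1/4})\ge\tfrac12+\Omega(N^{-1/6}).
\]
If $\rho<N^{1/4}$, then $p>1/2$, and Chebyshev's inequality gives $\mb P[h_0(v)>0]=1-O(N^{-1/2})$. In both cases $\mb Em_1\gtrsim N^{5/6}$.

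For $u\ne v$, put $f_{uv}:=\mb E[x_1(u)\mid A_{uv}]-\mb Ex_1(u)$. The opinions $x_1(u)$ and $x_1(v)$ are independent given $A_{uv}$, so
\[
\Cov(x_1(u),x_1(v))=\mb E[f_{uv}f_{vu}]\le\tfrac12\bigl(\mb Ef_{uv}^2+\mb Ef_{vu}^2\bigr).
\]
For fixed $u$, the $f_{uv}$ are the projections of $x_1(u)$ onto mutually orthogonal subspaces, so $\sum_v\mb Ef_{uv}^2\le1$. Hence $\Var m_1\le2N$. Since $N/\sqrt d\le N^{2/3}$, Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:random}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotonicity, we may assume that exactly $\lfloor N/2\rfloor+\Delta$ vertices start with opinion $+1$. Let $s:=t$ if $p\le N^{-1/3}$, and $s:=1$ otherwise. Then $s\le K-1$, by \eqref{eq:t} and because $K\ge3$. By Corollary~\ref{cor:lead} or Lemma~\ref{lem:dense}, together with Lemma~\ref{lem:pseudo}, with probability $1-o(1)$ we have $m_s\ge4C_0N/\sqrt d$ and $G\in\mc P$. Lemma~\ref{lem:contraction} then gives $x_{s+K+1}\equiv1$. A constant coloring never changes, and $s+K+1\le2K$.
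\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Fix $T'\ge T$. The number of initial $+1$ opinions takes each value with probability $O(N^{-1/2})$. So, except with probability $O(1/T')+o(1)$, one of the two opinions starts with at least $\lfloor N/2\rfloor+\lfloor\sqrt N/T'\rfloor$ vertices. Condition on such an $x_0$, and apply Theorem~\ref{thm:main} with $T'$ in place of $T$ to $x_0$ or $-x_0$. The total failure probability is $O(1/T')+o(1)$, and $T'$ is arbitrary.
\end{proof}

\appendix

\section{Probabilistic tools}\label{app:tools}

\subsection{General inequalities}

We quote four results. The first is a case of Bernstein's inequality, and the second is a case of the Berry--Esseen theorem.

\begin{fact}\label{fact:bernstein}
If $X$ is a sum of independent variables with values in $[0,2]$ and $\mu=\mb EX$, then for $a\ge0$,
\[
\mb P\bigl[|X-\mu|>\mu/2+a\bigr]\le2\exp\bigl(-(\mu/2+a)/10\bigr).
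\]
\end{fact}

\begin{fact}\label{fact:BE}
If $X$ is a sum of independent centered variables with values in $[-1,1]$ and $\Var X=\rho^2>0$, then $|\mb P[X\le z\rho]-\Phi(z)|=O(1/\rho)$ uniformly in $z$, where $\Phi$ is the standard normal distribution function.
\end{fact}

\begin{fact}[{Efron--Stein inequality for moments, \cite[Theorem~2]{BBLM05}}]\label{fact:ES}
Let $F$ be a bounded function of independent random variables $\xi_1,\ldots,\xi_n$. Let $F^{(i)}$ be its value when $\xi_i$ is replaced by an independent copy, and put $\Gamma:=\sum_i\mb E[(F-F^{(i)})^2\mid\xi_1,\ldots,\xi_n]$. Then for every $q\ge2$,
\[
\|F-\mb EF\|_q\le4\sqrt{q\,\|\Gamma\|_{q/2}}.
\]
\end{fact}

\begin{fact}[{\cite[Corollary~3.12 and Remark~3.13]{BvH16}}]\label{fact:norm}
Let $X$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, centered, and bounded by $1$ in absolute value. Suppose $\sum_j\mb EX_{ij}^2\le\rho^2$ for every $i$. Then $\mb P[\|X\|\ge C\rho+a]\le Ne^{-a^2/C}$ for all $a\ge0$, where $C$ is an absolute constant.
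\end{fact}

\subsection{Pseudorandomness of the binomial random graph}

\begin{proof}[Proof of Lemma~\ref{lem:pseudo}]
We have $B-pJ=(A-\mb EA)+(\frac12-p)I$, so \ref{P:norm} follows from Fact~\ref{fact:norm} with $\rho=a=\sqrt d$. Degrees and codegrees are binomial with means $p(N-1)$ and $p^2(N-2)$, so \ref{P:deg} follows from Fact~\ref{fact:bernstein} with $a=L$ and a union bound.

For nonempty $U$ and $W$, the count $e(U,W)$ is a sum of independent variables in $[0,2]$ with mean $p|U||W|-p|U\cap W|$. By Fact~\ref{fact:bernstein} with $a=L(|U|+|W|)/2$, the inequality in \ref{P:disc} fails with probability at most $2e^{-L(|U|+|W|)/20}$. The total failure probability is therefore at most $2\sum_{i,j\ge1}(Ne^{-L/20})^{i+j}=N^{-\omega(1)}$.
\end{proof}

\subsection{Hypergeometric point probabilities}

\begin{lemma}\label{lem:hyper}
Fix $\gamma,M>0$. Let $a,b,n,n'\in[\gamma d,4d]$ be integers with $a+b=n+n'$. Let $X$ be the number of marked elements in a uniformly random $n$-subset of a set with $a$ marked and $b$ unmarked elements. Then $\mb P[X=k]\lesssim d^{-1/2}$ for every integer $k$, and $\mb P[X=k]\gtrsim d^{-1/2}$ if $|k-\mb EX|\le M\sqrt d$.
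\end{lemma}

\begin{proof}
We may assume $M\ge2$. Put $\mu:=\mb EX$. The numbers $\mu$, $a-\mu$, $n-\mu$, and $b-n+\mu$ equal $an$, $an'$, $bn$, and $bn'$ divided by $a+b$. They are therefore of order $d$, and $(a-\mu)(n-\mu)=\mu(b-n+\mu)$. Hence the ratio
\[
\frac{\mb P[X=k+1]}{\mb P[X=k]}=\frac{(a-k)(n-k)}{(k+1)(b-n+k+1)}
\]
is $1+O(d^{-1/2})$ in the window $|k-\mu|\le M\sqrt d$. It follows that the point probabilities in this window are within a constant factor of each other. Since $\Var X\le n/4\le d$, Chebyshev's inequality shows that they sum to at least $3/4$, so each has order $d^{-1/2}$. Finally, on the support of $X$ the ratio exceeds $1$ for $k\le\mu-1$ and is less than $1$ for $k\ge\mu$. The largest point probability thus occurs in the window.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BvH16}
A.~S. Bandeira and R.~van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. \textbf{44} (2016), 2479--2506.

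\bibitem{BCOTT16}
I.~Benjamini, S.-O. Chan, R.~O'Donnell, O.~Tamuz, and L.-Y. Tan, \emph{Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs}, Stochastic Process. Appl. \textbf{126} (2016), 2719--2733.

\bibitem{BD22}
R.~Berkowitz and P.~Devlin, \emph{Central limit theorem for majority dynamics: bribing three voters suffices}, Stochastic Process. Appl. \textbf{146} (2022), 187--206.

\bibitem{BBLM05}
S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart, \emph{Moment inequalities for functions of independent random variables}, Ann. Probab. \textbf{33} (2005), 514--560.

\bibitem{CBS16}
C.~J. Carstens, A.~Berger, and G.~Strona, \emph{A unifying framework for fast randomization of ecological networks with fixed (node) degrees}, arXiv:1609.05137.

\bibitem{CKLT23}
D.~Chakraborti, J.~H. Kim, J.~Lee, and T.~Tran, \emph{Majority dynamics on sparse random graphs}, Random Structures Algorithms \textbf{63} (2023), 171--191.

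\bibitem{Coo17}
N.~A. Cook, \emph{On the singularity of adjacency matrices for random regular digraphs}, Probab. Theory Related Fields \textbf{167} (2017), 143--200.

\bibitem{FKM20}
N.~Fountoulakis, M.~Kang, and T.~Makai, \emph{Resolution of a conjecture on majority dynamics: rapid stabilization in dense random graphs}, Random Structures Algorithms \textbf{57} (2020), 1134--1156.

\bibitem{GS26}
G.~Goel and A.~Sah, \emph{Majority dynamics on sparse random graphs}, arXiv:2609.14957.

\bibitem{Jaf25}
S.~Jaffe, \emph{A new bound in majority dynamics on random graphs}, arXiv:2503.14401.

\bibitem{KT25}
J.~H. Kim and B.~Tran, \emph{A new density limit for unanimity in majority dynamics on random graphs}, arXiv:2503.07447.

\bibitem{MT17}
E.~Mossel and O.~Tamuz, \emph{Opinion exchange dynamics}, Probab. Surv. \textbf{14} (2017), 155--204.

\bibitem{SS21}
A.~Sah and M.~Sawhney, \emph{Majority dynamics: the power of one}, arXiv:2105.13301.

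\bibitem{SNBFS14}
G.~Strona, D.~Nappo, F.~Boccacci, S.~Fattorini, and J.~San-Miguel-Ayanz, \emph{A fast and unbiased procedure to randomize ecological binary matrices with fixed row and column totals}, Nature Commun. \textbf{5} (2014), 4114.

\bibitem{TV25}
B.~Tran and V.~Vu, \emph{The ``power of few'' phenomenon: the sparse case}, Random Structures Algorithms \textbf{66} (2025); arXiv:2302.05605.

\bibitem{TV23}
L.~Tran and V.~Vu, \emph{Reaching a consensus on random networks: the power of few}, Theory Comput. \textbf{19} (2023), no.~6, 1--21.

\end{thebibliography}

\end{document}
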